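\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\hbar}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Map}{\mathrm{Map}_b}
\newcommand{\FS}{\mathrm{FSMap}_b}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

{\large\bfseries Ordinary and fully simple maps on all surfaces via $b$-monotone Hurwitz numbers}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\em Abstract.} On oriented surfaces, monotone Hurwitz numbers convert the enumeration of fully simple maps into that of ordinary maps. We extend this relation to all surfaces and to all values of the Jack parameter $1+b$. We construct a single measure of non-orientability for which ordinary maps are counted by the $\beta$-ensemble, fully simple maps by a series of skew Jack functions, and the two are related by $b$-monotone Hurwitz numbers. The result holds for hypermaps and extends to stuffed maps. We also obtain a recursion that relates the ordinary and fully simple correlators in every genus and for every $b$.

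\tableofcontents

\section{Introduction}\label{sec:intro}

Our aim is to deform the relation between ordinary and fully simple maps that was found by Borot and Garcia-Failde~\cite{BG} and proved bijectively by Borot, Charbonnier, Do and Garcia-Failde~\cite{BCDG}. The deformation involves non-orientable surfaces. We work with hypermaps from the outset, since they contain maps as a special case.

\begin{definition}
A {\em hypermap} is a finite graph without isolated vertices, cellularly embedded in a closed surface, whose faces are coloured so that every edge has one blue side and one red side. The surface need not be orientable or connected. A hypermap comes with an ordered tuple of oriented edges, the {\em roots}, which border distinct blue faces. These faces are the {\em boundary faces} and the other blue faces are {\em internal}. We require every connected component to contain a root, and we count hypermaps up to homeomorphisms that preserve colours and roots.
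\end{definition}

A {\em map} is a hypermap whose red faces all have degree 2, each red face being regarded as a thickened edge.

\begin{definition}
A hypermap is {\em fully simple} if each vertex carries at most one corner of a boundary face. It is {\em coherent} if its surface can be oriented so that every root has its boundary face on its left.
\end{definition}

Coherent hypermaps are the oriented hypermaps of~\cite{BCDG}. The word {\em ordinary} indicates that full simplicity is not imposed. Throughout, $b$ and $\h$ are indeterminates, and
\[
\alpha=1+b,\qquad N=\h^{-1}.
\]
In Section~\ref{sec:proof} we attach a non-negative integer $\vartheta(M)$ to each hypermap $M$ by an explicit algorithm.

\begin{definition}\label{def:enum}
Let $\Map(\mu_1,\dots,\mu_n)$ be the sum of the weights
\[
b^{\vartheta(M)}\,N^{v(M)}\prod_{k\ge1}t_k^{f_k(M)}u_k^{e_k(M)}
\]
over the hypermaps $M$ with $n$ boundary faces, of successive degrees $\mu_1,\dots,\mu_n$. Here $M$ has $v(M)$ vertices, $f_k(M)$ internal faces of degree $k$ and $e_k(M)$ red faces of degree $k$. Let $\FS(\mu_1,\dots,\mu_n)$ be the same sum over fully simple hypermaps.
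\end{definition}

Both are power series in the $t_k$ and $u_k$ with coefficients in $\mathbb N[b,N]$. Maps correspond to $u_k=\delta_{k,2}$. The substitution
\begin{equation}\label{eq:subst}
t_k\mapsto\h^{-1}t_k,\qquad u_k\mapsto\h^{k-1}u_k
\end{equation}
replaces $N^{v(M)}$ with the weight $\h^{-\chi(M)}$ of~\cite{BCDG}, where $\chi(M)$ is the Euler characteristic of the surface with the interiors of the boundary faces removed.

For a partition $\lambda$ with $\ell(\lambda)$ parts, $m_i$ of which equal $i$, put $z(\lambda)=\prod_i i^{m_i}m_i!$. Let $J_\rho=\sum_\lambda\theta_\lambda(\rho)\,p_\lambda$ be the Jack functions of parameter $\alpha$, normalised by $\theta_{(1,\dots,1)}(\rho)=1$ and viewed as polynomials in the power sums $p=(p_1,p_2,\dots)$. They are orthogonal for the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda,\mu}\alpha^{\ell(\lambda)}z(\lambda)$, and we write $j_\rho=\langle J_\rho,J_\rho\rangle$. Define the skew functions by $J_\rho(p+t)=\sum_{\nu\subseteq\rho}J_\nu(p)J_{\rho/\nu}(t)/j_\nu$. The box in row $i$ and column $j$ has content $c(\Box)=\alpha(j-1)-(i-1)$.

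\begin{definition}[cf.~\cite{CD,BCD}]\label{def:hurwitz}
For $\lambda,\mu\vdash d$, the generating series of strictly and weakly {\em $b$-monotone Hurwitz numbers} are
\[
H_b^<(\lambda;\mu)=\sum_{\rho\vdash d}\frac{\theta_\lambda(\rho)\theta_\mu(\rho)}{j_\rho}\prod_{\Box\in\rho}(1+\h c(\Box)),\qquad
H_b^\le(\lambda;\mu)=\sum_{\rho\vdash d}\frac{\theta_\lambda(\rho)\theta_\mu(\rho)}{j_\rho}\prod_{\Box\in\rho}\frac1{1-\h c(\Box)}.
\]
\end{definition}

At $b=0$ these are the character formulas for the monotone Hurwitz numbers of~\cite{BCDG}. Finally, put
\[
\tau(t,u)=\sum_\rho\frac{J_\rho(t)J_\rho(u)}{j_\rho}\prod_{\Box\in\rho}(N+c(\Box)).
\]
For $u_k=\delta_{k,2}$, this is the formal partition function of the $\beta$-ensemble with $\beta=2/\alpha$; see~\cite{LC,CD}. Our main result is the following.

\begin{theorem}\label{thm:main}
The statistic $\vartheta$ has the following properties.
\begin{enumerate}
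\item[(a)] It is additive over connected components, and $\vartheta(M)=0$ if and only if $M$ is coherent.
\item[(b)] The series $\Map$ and $\FS$ are symmetric in their arguments, and for every $\lambda\vdash d$,
\[
\Map(\lambda)=(1+b)^{\ell(\lambda)}z(\lambda)\sum_{\mu\vdash d}H_b^<(\lambda;\mu)\,\FS(\mu).
\]
\item[(c)] The two enumerations are given by
\begin{align*}
\sum_\lambda\Map(\lambda)\frac{p_\lambda}{\alpha^{\ell(\lambda)}z(\lambda)}&=\frac{\tau(p+t,u)}{\tau(t,u)},\\
\sum_\mu\h^{|\mu|}\FS(\mu)\frac{p_\mu}{\alpha^{\ell(\mu)}z(\mu)}&=\frac1{\tau(t,u)}\sum_{\nu\subseteq\rho}\frac{J_\nu(p)J_{\rho/\nu}(t)J_\rho(u)}{j_\nu\,j_\rho}\prod_{\Box\in\rho/\nu}(N+c(\Box)).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\mu\vdash d$,
\[
\FS(\mu)=(1+b)^{\ell(\mu)}z(\mu)\sum_{\lambda\vdash d}H_b^\le(\mu;\lambda)\big|_{\h\to-\h}\,\Map(\lambda).
\]
\end{corollary}

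At $b=0$ we recover the main theorem of~\cite{BCDG} and its version for hypermaps. (That paper also allows components without roots, which multiply both sides by a common factor.) At $b=1$ we obtain the relation for the plain count on all surfaces. In degree 2, for example,
\[
\Map(2)=(1+b\h)\,\FS(2)+\h\,\FS(1,1),\qquad
\Map(1,1)=(1+b)\h\,\FS(2)+\FS(1,1).
\]

La Croix~\cite{LC} showed that $\tau$ counts ordinary maps weighted by a measure of non-orientability, and Chapuy and Do\l\k{e}ga~\cite{CD} extended this to hypermaps and constellations. Once the ordinary series is identified with $\tau$, Corollary~\ref{cor:main} leaves no freedom in the fully simple series: it is a combination of ordinary series with coefficients of both signs. The new assertion is that this combination has non-negative integer coefficients, and that it is obtained by restricting one and the same statistic to fully simple hypermaps. The statistics of~\cite{LC,CD} are defined by deleting root edges, an operation that does not preserve full simplicity, so we use a different decomposition.

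Our algorithm has two stages. The first is a non-oriented form of the simplification algorithm of~\cite{BCDG} and produces a fully simple hypermap. The second peels that hypermap and restores full simplicity after each step, in the spirit of Krikun's decomposition of triangulations with simple boundaries~\cite{Kri}. Both stages split vertices by the same rule, and $\vartheta$ counts the twisted splittings. The idea of weighting a twisted operation by $b$ comes from~\cite{LC,CD,BCD}. The rule turns out to be the action of a Dunkl operator, and one commutation relation then solves the recursion.

For $b=0$, the theory has advanced considerably since~\cite{BCDG}. The relation was turned into functional relations between correlators of all genera in~\cite{BDKS,BCGLS}, which led to the general $x$--$y$ swap formula~\cite{ABDKS}, and fully simple maps were shown to obey the topological recursion in~\cite{BCG,BDKS}. For $b\ne0$, the closest results that we know concern low orders or limiting regimes: the real infinitesimal free cumulants of C\'ebron and Mingo~\cite{CM}, and the high temperature cumulants of Benaych-Georges, Cuenca and Gorin~\cite{BGCG}. Our second result, Theorem~\ref{thm:swap}, gives functional relations for every $b$, every genus and every number of boundary faces, in the form of an explicit recursion. It shows that rationality of the correlators passes from ordinary to fully simple maps.

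The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} encodes hypermaps by involutions and collects the facts that we need about Jack functions and Dunkl operators.
\item Section~\ref{sec:proof} defines $\vartheta$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\item Section~\ref{sec:functional} derives the functional relations.
\item Section~\ref{sec:general} treats stuffed maps and states what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypermaps}

We use the standard encoding of a hypermap by three fixed point free involutions of its set $\mathbb E$ of oriented edges. The involution $\iota$ reverses an oriented edge, $\sigma$ exchanges the two oriented edges leaving a blue corner, and $\pi$ exchanges the two leaving a red corner. Any three such involutions of a finite set arise in this way. Blue corners are the orbits of $\sigma$, while
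\[
\text{blue faces}=\mathbb E/\langle\iota,\sigma\rangle,\qquad
\text{red faces}=\mathbb E/\langle\iota,\pi\rangle,\qquad
\text{vertices}=\mathbb E/\langle\sigma,\pi\rangle.
\]
Each of these orbits is a cycle along which two involutions alternate. A face of degree $k$ has $2k$ elements. From now on, {\em corner} means blue corner.

Consider a boundary face of degree $k$ with root $r$. Its corners are $c_1,\dots,c_k$, where $c_i=\{c_i^+,c_i^-\}$ and
\[
c_1^+=r,\qquad c_i^-=\sigma c_i^+,\qquad c_{i+1}^+=\iota c_i^-,\qquad \iota c_k^-=r.
\]
In this way each element of a boundary face receives a sign. The hypermap is coherent if and only if these signs extend to a function $\mathbb E\to\{+,-\}$ that is reversed by each of $\iota,\sigma,\pi$.

Let $c\ne c'$ be corners of boundary faces that lie at the same vertex. They {\em agree} if their signs extend to an alternating assignment of signs around that vertex, and they {\em disagree} otherwise. To {\em split} the vertex at $c$ and $c'$ is to modify $\sigma$ by replacing the pairs $c,c'$ with
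\begin{equation}\label{eq:split}
\{c^+,c'^-\},\ \{c'^+,c^-\}\quad\text{if they agree},\qquad\quad
\{c^+,c'^+\},\ \{c^-,c'^-\}\quad\text{if they disagree}.
\end{equation}
In the second case we call the splitting {\em twisted}. Removing $c$ and $c'$ cuts the vertex into two paths, and~\eqref{eq:split} closes each path into a cycle. Thus~\eqref{eq:split} is the unique re-pairing of the four elements that breaks the vertex in two. Conversely, given two corners at distinct vertices, each of the two other pairings of their four elements merges the vertices, and splitting undoes this operation.

\subsection{Monotone Hurwitz numbers}

Let $\Lambda=\mathbb Q(b,N)[p_1,p_2,\dots]$. The adjoint of multiplication by $p_k$ is $p_k^\perp=\alpha k\,\partial/\partial p_k$. Define
\[
\Delta=\frac1{2\alpha}\Big(\sum_{i,j\ge1}\big(p_ip_jp_{i+j}^\perp+p_{i+j}p_i^\perp p_j^\perp\big)+b\sum_{k\ge1}(k-1)p_kp_k^\perp\Big).
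\]
Besides orthogonality, we use two facts from~\cite{Sta}. First, $\Delta J_\rho=\big(\sum_{\Box\in\rho}c(\Box)\big)J_\rho$. Second, $p_1^\perp J_\rho$ is a linear combination of the $J_\nu$ with $\nu$ obtained from $\rho$ by removing one box.

Define an invertible operator $C$ on $\Lambda$ by $CJ_\rho=\prod_{\Box\in\rho}(N+c(\Box))J_\rho$. Expanding in the orthogonal bases $(p_\mu)$ and $(J_\rho)$ gives, for any series $Z$ in $p$ and any $\lambda\vdash d$,
\begin{equation}\label{eq:transition}
\langle p_\lambda,CZ\rangle=\alpha^{\ell(\lambda)}z(\lambda)\sum_{\mu\vdash d}H_b^<(\lambda;\mu)\,N^d\langle p_\mu,Z\rangle.
\end{equation}
In the same way, $N^d\langle p_\mu,Z\rangle=\alpha^{\ell(\mu)}z(\mu)\sum_{\lambda\vdash d}H_b^\le(\mu;\lambda)|_{\h\to-\h}\,\langle p_\lambda,CZ\rangle$ for $\mu\vdash d$. Hence the two transition matrices are mutually inverse, and Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main}(b).

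\subsection{Dunkl operators}

Put $p_0=N$ and $p(x)=\sum_{s\ge0}p_sx^{-s-1}$, and let $[\,\cdot\,]_+$ retain the non-negative powers of $x$. For $\Phi\in\Lambda[x]$, define
\[
\D\Phi=b\,\partial_x\Phi+[p(x)\Phi]_++\nabla(x)\Phi,\qquad
\nabla(x)=\sum_{k\ge1}x^{k-1}p_k^\perp,\qquad
\tr\Phi=[x^{-1}]\,p(x)\Phi.
\]
For $f\in\Lambda$, set $P_kf=\tr(\D^kf)$.

For a tuple $\mu$ of positive integers, let $\Phi[a;\mu]$ be the coefficient of $x^a$ in $\prod_ip_{\mu_i}^\perp\Phi$ at $p_1=p_2=\dots=0$. For $f\in\Lambda$, write $f[\mu]=f[0;\mu]=\langle p_\mu,f\rangle$. Given any family $T(a;\mu)$ indexed by $a\ge0$ and tuples $\mu$, define for $a\ge-1$
\begin{equation}\label{eq:M}
\begin{aligned}
(\mathsf MT)(a;\mu)={}&\big(N+b(a+1)\big)\,T(a+1;\mu)+\sum_{k=1}^{a+1}T(a+1-k;(\mu,k))\\
&+\alpha\sum_i\mu_i\,T(a+1+\mu_i;\mu\setminus\mu_i).
\end{aligned}
\end{equation}
Since $[p_k^\perp,p_s]=\alpha k\,\delta_{k,s}$, the family $T(a;\mu)=\Phi[a;\mu]$ satisfies
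\begin{equation}\label{eq:MD}
(\mathsf MT)(a;\mu)=(\D\Phi)[a;\mu]\quad(a\ge0),\qquad(\mathsf MT)(-1;\mu)=(\tr\Phi)[\mu].
\end{equation}
For $f\in\Lambda$ we have $\D f=\nabla(x)f$, and so
\begin{equation}\label{eq:close}
(\D f)[a;\mu]=f[(\mu,a+1)].
\end{equation}

Now let $N$ be a positive integer, and let $s_{ij}$ exchange the variables $x_i$ and $x_j$. The Dunkl operators
\[
\D_i=\alpha\frac{\partial}{\partial x_i}+\sum_{j\ne i}\frac1{x_i-x_j}(1-s_{ij}),\qquad 1\le i\le N,
\]
act on polynomials in $x_1,\dots,x_N$ and commute with each other~\cite{Dun}. Specialise $x=x_1$ and $p_k=\sum_ix_i^k$. For symmetric $f$,
\[
\D_1(x_1^af)=\Big(\alpha a\,x_1^{a-1}+\sum_{r+s=a-1}x_1^r(p_s-x_1^s)\Big)f+x_1^a\,\nabla(x_1)f=\D(x^af).
\]
Thus $\D$ becomes $\D_1$, the map $\tr$ becomes $\sum_is_{1i}$ with $s_{11}=1$, and $P_k$ becomes $\sum_i\D_i^k$. The specialisation is injective in degrees less than $N$. An identity in $\Lambda[x]$ with coefficients polynomial in $N$ may therefore be checked with Dunkl operators.

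From $[\D_i,x_i]=\alpha+\sum_{j\ne i}s_{ij}$ and $[\D_j,x_i]=-s_{ij}$ for $j\ne i$, we obtain
\begin{equation}\label{eq:comm}
\Big[\sum_j\D_j^k,\;x_i\Big]=\alpha k\,\D_i^{k-1}.
\end{equation}
Indeed, the terms $\D_i^r\D_j^{k-1-r}s_{ij}$ arising from $[\D_i^k,x_i]$ cancel those arising from $[\D_j^k,x_i]$.

The next lemma is known. It amounts to the Jack expansion of the multivariate Bessel function~\cite{OO}, and its adjoint form appears in~\cite{CD}. We include a proof to fix the conventions.

\begin{lemma}\label{lem:conj}
We have $P_k=C^{-1}p_k^\perp C$ for all $k\ge1$. In particular, the $P_k$ commute.
\end{lemma}

\begin{proof}
We have $[p_1^\perp,\Delta]=\sum_{j\ge1}p_jp_{j+1}^\perp$, so $P_1=Np_1^\perp+[p_1^\perp,\Delta]$. By the two facts quoted above, this equals $C^{-1}p_1^\perp C$. Moreover, $[p_k^\perp,[p_1^\perp,\Delta]]=\alpha k\,p_{k+1}^\perp$, and $C$ commutes with $\Delta$. By induction, it suffices to prove that $[P_k,[P_1,\Delta]]=\alpha kP_{k+1}$.

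Let $E$ be the degree operator. The definition of $\D$ gives $\tr(x\D)^2=2\alpha\Delta+\alpha(N+b)E$ on $\Lambda$. Two applications of~\eqref{eq:comm} give
\[
\Big[P_k,\Big[P_1,\sum_i(x_i\D_i)^2\Big]\Big]=\alpha\Big[P_k,\sum_i(\D_ix_i\D_i+x_i\D_i^2)\Big]=2\alpha^2kP_{k+1}.
\]
The term in $E$ contributes nothing, since $[P_1,E]=P_1$ commutes with $P_k$.
\end{proof}

Now define $Z\in\Lambda[[t,u]]$ by
\begin{equation}\label{eq:Z}
Z=\frac1{\tau(t,u)}\,e^{V}e^{U},\qquad V=\sum_{k\ge1}\frac{t_kP_k}{\alpha k},\qquad U=\sum_{k\ge1}\frac{u_kp_k}{\alpha k}.
\end{equation}
By orthogonality, $e^U=\sum_\rho J_\rho(p)J_\rho(u)/j_\rho$. By Lemma~\ref{lem:conj}, $Ce^VC^{-1}$ is the translation $p\mapsto p+t$. Hence
\begin{equation}\label{eq:CZ}
CZ=\frac{\tau(p+t,u)}{\tau(t,u)}.
\end{equation}
In particular, $Z[\emptyset]=1$. Applying $C^{-1}$ shows that $Z$ is the right side of the second formula in Theorem~\ref{thm:main}(c).

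\begin{proposition}\label{prop:tutte}
Let $X=x+\sum_{k\ge1}t_k\D^{k-1}$. Then $\D Z=\sum_{m\ge0}u_{m+1}X^mZ$.
\end{proposition}

\begin{proof}
We work with Dunkl operators, so that $V$ acts on all polynomials in $x_1,\dots,x_N$. It commutes with $\D_1$, and~\eqref{eq:comm} gives $e^Vx_1e^{-V}=x_1+\sum_kt_k\D_1^{k-1}$. Now apply $e^V$ to the identity $\D_1e^U=\sum_mu_{m+1}x_1^me^U$.
\end{proof}

\section{Proof: simplification and peeling}\label{sec:proof}

We first describe the local step shared by the two stages of the algorithm. We then define $\vartheta$ and identify the resulting enumerations with coefficients of $Z$.

\subsection{Marking a corner}

\begin{definition}
A {\em configuration} is a hypermap whose boundary faces are divided into an ordered list of {\em finished} faces, at most one {\em active} face, and an ordered list of {\em waiting} faces. The {\em marked} corners are all corners of the finished faces, together with the first $a+1$ corners of the active face, for some $a\ge-1$. We require the marked corners to lie at distinct vertices. A vertex without a marked corner is {\em free}.

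The configuration has {\em type} $(a,j;\mu;\lambda)$ if the active face has degree $a+1+j$ and the two lists have degrees $\mu$ and $\lambda$ respectively. If there is no active face, its type is $(\mu;\lambda)$.
\end{definition}

Suppose that $j\ge1$, and let $c=c_{a+2}$ be the first unmarked corner of the active face. The {\em marking step} is the following operation. If the vertex of $c$ is free, mark $c$. Otherwise that vertex carries exactly one marked corner $c'$. In this case, split the vertex at $c$ and $c'$, and mark both new corners. The active face keeps its root. If a new face is cut off from it, root the new face at $c^+$ and append it to the finished list. If a finished face is merged into it, remove that face from the list and forget its root.

\begin{lemma}\label{lem:mark}
For $a\ge-1$ and $j\ge1$, the marking step gives a bijection from the configurations of type $(a,j;\mu;\lambda)$ to the disjoint union of the following.
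\begin{enumerate}
\item[(i)] One copy of the set of configurations of type $(a+1,j-1;\mu;\lambda)$, reached without splitting.
\item[(ii)] For each $1\le k\le a+1$, one copy of type $(a+1-k,j-1;(\mu,k);\lambda)$, reached by an untwisted splitting.
\item[(iii)] $a+1$ copies of type $(a+1,j-1;\mu;\lambda)$, reached by twisted splittings.
\item[(iv)] For each $i$, $2\mu_i$ copies of type $(a+1+\mu_i,j-1;\mu\setminus\mu_i;\lambda)$, of which $\mu_i$ are reached by twisted splittings and $\mu_i$ by untwisted ones.
\end{enumerate}
The step changes neither the red faces nor the internal faces. The number of free vertices drops by one in case (i) and is unchanged otherwise.
\end{lemma}

\begin{proof}
Case (i) is that of a free vertex, and its inverse unmarks the last marked corner of the active face. In the other cases, each of the two new vertices carries exactly one marked corner. So the result is a configuration, every component still contains a root, and the free vertices are unaffected. Only $\sigma$ changes, and only on boundary faces. We now read off the new faces from~\eqref{eq:split}.

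Suppose that $c'=c_l$ belongs to the active face, so that $1\le l\le a+1$, and that it agrees with $c$. The marked corners of the active face become $c_1,\dots,c_{l-1},\{c_l^+,c^-\}$. A face with corners $\{c^+,c_l^-\},c_{l+1},\dots,c_{a+1}$ is cut off, and its degree is $k=a+2-l$. This is case (ii). The inverse re-pairs the last marked corner of the active face with the first corner of the last finished face, joining elements of opposite signs.

Suppose that $c'=c_l$ disagrees with $c$. The face stays in one piece, and its marked corners become
\[
c_1,\dots,c_{l-1},\ \{c_l^+,c^+\},\ c_{a+1},\dots,c_{l+1},\ \{c_l^-,c^-\}.
\]
This is case (iii), with the copy indexed by $l$. The inverse re-pairs the corners in positions $l$ and $a+2$, joining elements of equal signs.

Suppose that $c'$ belongs to the $i$th finished face. This face merges with the active one, and the two new corners occupy positions $a+2$ and $a+2+\mu_i$. Between them lie the other $\mu_i-1$ corners of the finished face. This is case (iv), with the copy indexed by the position of the forgotten root among the $2\mu_i$ inserted elements. That root is positive in the merged face exactly when $c$ and $c'$ agree. The inverse pairs the positive element of corner $a+2$ with the negative element of corner $a+2+\mu_i$, pairs the remaining two elements, and restores the root.

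Each inverse re-pairs two marked corners, which necessarily lie at distinct vertices. It therefore merges those vertices, and we leave only the corner $c'$ marked. By the remark following~\eqref{eq:split}, the marking step undoes this operation. So each inverse is defined on every configuration of the stated type.
\end{proof}

If a twisted splitting has weight $b$ and a free vertex has weight $N$, the four cases are exactly the terms of~\eqref{eq:M}.

\subsection{Simplification algorithm}

Start with a hypermap $M$, with all of its boundary faces waiting. Make the first waiting face active, with $a=-1$. Apply marking steps until $j=0$, and then append the active face to the finished list. Repeat until no face is waiting. The result is a fully simple hypermap $M^s$, whose boundary faces form the finished list.

If $M$ is already fully simple, only case (i) occurs and $M^s=M$, with the same roots in the same order.

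\subsection{Peeling algorithm}

Consider a configuration with no waiting faces, whose active face has $a\ge0$ and $j=0$. Let $r$ be the root of the active face and put $\bar r=\iota r=c_{a+1}^-$. Suppose that the red face containing $r$ has degree $m+1$. The {\em peeling step} is as follows.

If $m=0$, then $\pi r=\bar r$, so $c_1$ and $c_{a+1}$ lie at the same vertex. Both are marked, so $a=0$ and $\{r,\bar r\}$ is a connected component. Delete this component.

If $m\ge1$, let $f=\pi\bar r$, which differs from $r$ and $\bar r$. Delete $\bar r$ and $f$ from $\mathbb E$, and let $\iota$ exchange $r$ with the former $\iota f$. The red face containing $r$ now has degree $m$. There are two cases.
\begin{enumerate}
\item[(A)] If $\sigma\bar r=f$, then $c_{a+1}=\{f,\bar r\}$ is an entire vertex and $a\ge1$. This vertex disappears, and the active face keeps the corners $c_1,\dots,c_a$.
\item[(B)] If $\sigma\bar r\ne f$, pair the former $\sigma\bar r$ and $\sigma f$ into a new marked corner. The old corner of $f$ shared its vertex with $c_{a+1}$, and all boundary corners were marked. So $f$ belonged to an internal face, say of degree $k$. This face is absorbed. The active face now has the marked corners $c_1,\dots,c_a$, then the new marked corner, and then the other $k-1$ corners of the absorbed face, which are unmarked.
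\end{enumerate}

Let $\mathcal C(a,j,m;\mu)$ denote the set of configurations of type $(a,j;\mu;\emptyset)$ in which the red face containing the active root has degree $m+1$. By convention, it is empty for $a=-1$.

\begin{lemma}\label{lem:peel}
For $a\ge0$ and $m\ge1$, the peeling step is a bijection
\[
\mathcal C(a,0,m;\mu)\longrightarrow\mathcal C(a-1,0,m-1;\mu)\ \sqcup\ \bigsqcup_{k\ge1}\mathcal C(a,k-1,m-1;\mu).
\]
It preserves the number of free vertices and the other red faces. In case (B) it removes one internal face of degree $k$, and it preserves all other internal faces.
\end{lemma}

\begin{proof}
In case (A) a vertex with a marked corner is removed. In case (B) such a vertex loses two consecutive elements and still has exactly one marked corner. The other vertices are unchanged.

To invert the step, adjoin two elements $\bar r,f$ exchanged by $\pi$. Let $\iota$ exchange $r$ with $\bar r$, and $f$ with the former $\iota r$. For (A), make $\{f,\bar r\}$ a marked corner. For (B), replace the last marked corner $\{c^+,c^-\}$ of the active face with a marked corner $\{c^+,\bar r\}$ and an unmarked corner $\{f,c^-\}$. This keeps the vertex in one piece. It also closes the active face after $a+1$ corners and cuts off a face of degree $k$, which we declare internal. In both cases we obtain an element of $\mathcal C(a,0,m;\mu)$ whose image is the given configuration.
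\end{proof}

The peeling algorithm starts with a fully simple hypermap, with all of its boundary faces finished. Whenever there is no active face, it makes the first finished face active, keeping its marks. It then applies a marking step if $j\ge1$ and a peeling step if $j=0$. Marking decreases $j$ and peeling decreases the number of edges, so the algorithm ends with the empty hypermap.

\begin{definition}
The integer $\vartheta(M)$ is the total number of twisted splittings performed when the simplification algorithm is applied to $M$ and the peeling algorithm is then applied to $M^s$.
\end{definition}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Each step affects a single component. It removes faces from the lists or appends faces at the end, so the relative order of the faces coming from a given component of $M$ evolves as if that component were alone. Hence $\vartheta$ is additive.

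In an untwisted splitting, every element of a boundary face keeps its sign, and both the old and the new corners pair opposite signs. So the hypermap is coherent before the step if and only if it is coherent afterwards. The same holds for a peeling step: restrict the signs in one direction, and give $\bar r$ the sign $-$ and $f$ the sign $+$ in the other. On the other hand, a coherent hypermap has no disagreeing corners. Thus a coherent $M$ undergoes no twisted splitting. Conversely, if $\vartheta(M)=0$, coherence propagates back to $M$ from the empty hypermap.
\end{proof}

Give each configuration occurring in either stage the weight
\[
b^{\text{number of twisted splittings still to be performed}}\;N^{\text{number of free vertices}}\prod_kt_k^{f_k}u_k^{e_k}.
\]
Let $F(\mu)$ be the total weight of the configurations of type $(\mu;\emptyset)$, to which only the peeling algorithm remains to be applied. Simplification leaves a fully simple hypermap unchanged and marks $|\mu|$ of its vertices, so
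\begin{equation}\label{eq:FSF}
\FS(\mu)=N^{|\mu|}F(\mu).
\end{equation}

\begin{proposition}\label{prop:F}
For every tuple $\mu$, we have $F(\mu)=Z[\mu]$.
\end{proposition}

\begin{proof}
Let $T_{j,m}(a;\mu)$ be the total weight of $\mathcal C(a,j,m;\mu)$ in the peeling stage, omitting the factor $u_{m+1}$ of the red face that contains the active root. A monomial in $u$ fixes the number of edges, so its coefficient is a finite sum. The description of the algorithm and Lemmas~\ref{lem:mark} and~\ref{lem:peel} give $F(\emptyset)=1$ and, for $a\ge0$,
\begin{align*}
F((a+1,\mu))&=\sum_{m\ge0}u_{m+1}T_{0,m}(a;\mu),\\
T_{0,0}(a;\mu)&=\delta_{a,0}F(\mu),\\
T_{0,m}(a;\mu)&=T_{0,m-1}(a-1;\mu)+\sum_{k\ge1}t_kT_{k-1,m-1}(a;\mu)&&(m\ge1),\\
T_{j,m}(a;\mu)&=(\mathsf MT_{j-1,m})(a;\mu)&&(j\ge1),
\end{align*}
where $T_{0,m-1}(-1;\mu)=0$. This system has a unique solution. Indeed, the last three equations determine $T$ in a given degree in $u$ from $F$ in that degree, by induction on $m$ and then on $j$. The first equation then determines $F$ in the next degree.

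The families $Z[\mu]$ and $(\D^jX^mZ)[a;\mu]$ solve the same system. The first equation follows from Proposition~\ref{prop:tutte} and~\eqref{eq:close}, since $Z[\mu]$ is symmetric in $\mu$. The second holds because $Z$ does not depend on $x$. The third is the definition of $X$, and the fourth is~\eqref{eq:MD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
In the simplification stage, let $S(\mu;\lambda)$ and $S(a,j;\mu;\lambda)$ be the total weights of the configurations of the indicated types. Write $P_\lambda=\prod_iP_{\lambda_i}$. We claim that
\[
S(\mu;\lambda)=(P_\lambda Z)[\mu].
\]
For $\lambda=\emptyset$ this is Proposition~\ref{prop:F}. Suppose that it holds for $\lambda$ and all $\mu$. When $j=0$, the active face joins the finished list, so~\eqref{eq:close} gives
\[
S(a,0;\mu;\lambda)=S((\mu,a+1);\lambda)=(\D P_\lambda Z)[a;\mu].
\]
By Lemma~\ref{lem:mark} and~\eqref{eq:MD}, it follows that $S(a,j;\mu;\lambda)=(\D^{j+1}P_\lambda Z)[a;\mu]$ for all $a,j\ge0$. The case $a=-1$ of the same two statements gives
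\[
S(\mu;(k,\lambda))=S(-1,k;\mu;\lambda)=(\tr\D^kP_\lambda Z)[\mu]=(P_kP_\lambda Z)[\mu],
\]
which proves the claim by induction on the length of $\lambda$.

Taking $\mu=\emptyset$ and using Lemma~\ref{lem:conj}, together with~\eqref{eq:FSF} and Proposition~\ref{prop:F}, we obtain
\[
\Map(\lambda)=\langle p_\lambda,CZ\rangle,\qquad\FS(\mu)=N^{|\mu|}\langle p_\mu,Z\rangle.
\]
Both expressions are symmetric. Part (b) now follows from~\eqref{eq:transition}, and part (c) from~\eqref{eq:CZ} and the sentence after it.
\end{proof}

\section{Functional relations}\label{sec:functional}

In this section we make the substitution~\eqref{eq:subst}. A connected hypermap with $n$ boundary faces has $\chi=2-2g-n$, where $g\in\frac12\mathbb N$ is its genus. Let $\kappa_g(\mu)$ and $m_g(\lambda)$ be the coefficients of $\h^{2g-2+n}$ in the enumerations of connected fully simple and connected ordinary hypermaps with $n$ boundary faces. The corresponding {\em correlators} are
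\[
W_g(x_1,\dots,x_n)=\sum_{\mu_1,\dots,\mu_n\ge1}\kappa_g(\mu)\prod_ix_i^{\mu_i-1},\qquad
G_g(y_1,\dots,y_n)=\frac{\delta_{g,0}\delta_{n,1}}{y_1}+\sum_{\lambda_1,\dots,\lambda_n\ge1}m_g(\lambda)\prod_iy_i^{-\lambda_i-1}.
\]
Since $\vartheta$ is additive, the connected and disconnected enumerations are related by the exponential formula. Beyond this, we use only Theorem~\ref{thm:main}(b). The results therefore apply to any symmetric family $\kappa_g(\mu)$, with $m_g(\lambda)$ defined by that relation.

\subsection{Mixed correlators}

Introduce variables $s_1,s_2,\dots$, and put
\[
\mathcal Z(p,s)=\exp\Big(\sum_{k\ge1}\frac{s_k\h^kP_k}{\alpha k}\Big)\sum_\mu\FS(\mu)\frac{p_\mu}{\alpha^{\ell(\mu)}z(\mu)}.
\]
By Lemma~\ref{lem:conj} and~\eqref{eq:transition}, $\mathcal Z(0,s)=\sum_\lambda\Map(\lambda)s_\lambda/(\alpha^{\ell(\lambda)}z(\lambda))$. Define
\[
\mathcal F=\h^2\log\mathcal Z,\qquad K(x)=\mathcal Z^{-1}\sum_{k\ge0}y^{-k-1}(\h\D)^k\mathcal Z,
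\]
and in both series replace $p_k,s_k$ with $p_k/\h,s_k/\h$ for $k\ge1$. We suppress the dependence of $K$ on $y$. Let $p(x)$ and $\nabla(x)$ now refer to the rescaled variables, with $p_0=1$, and let $\widetilde\nabla(y)=\sum_{k\ge1}y^{-k-1}\alpha k\,\partial/\partial s_k$. The definitions of $\D$ and $P_k$ give
\begin{align}
yK&=1+\h b\,\partial_xK+[p(x)K]_++(\nabla(x)\mathcal F)K+\h^2\nabla(x)K,\label{eq:loop1}\\
y^{-1}+\widetilde\nabla(y)\mathcal F&=[x^{-1}]\,p(x)K.\label{eq:loop2}
\end{align}
Neither $\mathcal F$ nor $K$ contains negative powers of $\h$. This holds for $\mathcal F$ at $s=0$. If it holds for $\mathcal F$ up to a given degree in $s$, then~\eqref{eq:loop1} gives it for $K$ up to that degree, by induction on the power of $y^{-1}$. Then~\eqref{eq:loop2} gives it for $\mathcal F$ in the next degree.

For lists of variables $I=(x_1,\dots,x_m)$ and $J=(y_1,\dots,y_n)$, apply $\prod_i\nabla(x_i)\prod_j\widetilde\nabla(y_j)$ to $\mathcal F$ and to $K(x)$, set $p_k=s_k=0$ for $k\ge1$, and extract the coefficient of $\h^{2g}$. Call the results $W_g(I;J)$ and $K_g(x|I;J)$, and add $y_1^{-1}$ to $W_0(\emptyset;y_1)$. Then
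\[
W_g(I;\emptyset)=W_g(I),\qquad W_g(\emptyset;J)=G_g(J).
\]
Terms of negative genus are zero. Put $Y(x)=x^{-1}+W_0(x)$, and abbreviate $K_0(x|\emptyset;\emptyset)$ to $K_0(x)$.

\subsection{The recursion}

The method is that of loop equations for mixed correlators in two-matrix models; compare~\cite{BEMP} for general $\beta$. Here no potential is required.

\begin{theorem}\label{thm:swap}
Substitute $y=Y(w)$. Then
\[
G_0(y)=w,\qquad K_0(x)=\frac{1-w/x}{Y(w)-Y(x)}.
\]
For $(g,I,J)\ne(0,\emptyset,\emptyset)$, set
\begin{align*}
R(x)={}&b\,\partial_xK_{g-1/2}(x|I;J)+K_{g-1}(x|x,I;J)+\sideset{}{'}\sum W_{g_1}(x,I_1;J_1)\,K_{g_2}(x|I_2;J_2)\\
&+\alpha\sum_{i}\frac{\partial}{\partial x_i}\,\frac{K_g(x|I\setminus x_i;J)-K_g(x_i|I\setminus x_i;J)}{x-x_i}.
\end{align*}
The primed sum is over $g_1+g_2=g$, $I_1\sqcup I_2=I$ and $J_1\sqcup J_2=J$, with neither triple $(g_l,I_l,J_l)$ equal to $(0,\emptyset,\emptyset)$. Put $Q(x)=R(x)+W_g(x,I;J)K_0(x)$. Then
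\begin{align}
W_g(I;y,J)+\frac{W_g(w,I;J)}{Y'(w)}&=wR(w)+\alpha\sum_i\frac{\partial}{\partial x_i}K_g(x_i|I\setminus x_i;J),\label{eq:swap1}\\
K_g(x|I;J)&=\frac{xQ(x)-wQ(w)}{x\,(Y(w)-Y(x))}.\label{eq:swap2}
\end{align}
These equations determine each ordinary correlator from the fully simple ones in finitely many steps, and conversely.
\end{theorem}

\begin{proof}
We have $\nabla(x_i)p(x)=\alpha\,\partial_{x_i}(x-x_i)^{-1}$, expanded in powers of $x_i/x$. For a power series $\varphi$, we also have
\[
\Big[\frac{\varphi(x)}{x-x_i}\Big]_+=\frac{\varphi(x)-\varphi(x_i)}{x-x_i},\qquad[x^{-1}]\frac{\varphi(x)}{x-x_i}=\varphi(x_i).
\]
Differentiating~\eqref{eq:loop1} and~\eqref{eq:loop2} and extracting coefficients therefore gives
\begin{align}
(y-Y(x))\,K_g(x|I;J)&=Q(x)-K_g(0|I;J)/x,\label{eq:a}\\
W_g(I;y,J)&=K_g(0|I;J)+\alpha\sum_i\partial_{x_i}K_g(x_i|I\setminus x_i;J).\label{eq:b}
\end{align}
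These hold also for $(g,I,J)=(0,\emptyset,\emptyset)$, with $Q=1$.

After multiplication by $x/y$, equation~\eqref{eq:a} is an identity of power series in $x$ and $1/y$. Since $1/Y(w)=w+O(w^2)$, we may substitute $y=Y(w)$ and $x=w$. The left side vanishes, so $K_g(0|I;J)=wQ(w)$. Inserting this in~\eqref{eq:a} and~\eqref{eq:b} gives the formulas for $G_0$ and $K_0$, as well as~\eqref{eq:swap2}. Since $wK_0(w)=-1/Y'(w)$, it also gives~\eqref{eq:swap1}.

Say that $K_g(x|I;J)$ has level $2g+|I|+|J|$ and that $W_g(I;J)$ has level $2g+|I|+|J|-1$. The two correlators on the left of~\eqref{eq:swap1} have the same level $L$, and everything on the right has smaller level. So, once the lower levels are known, \eqref{eq:swap1} converts one argument of a correlator of level $L$ from either kind to the other. Repeating this determines all the $W$ of level $L$ from the fully simple ones, or from the ordinary ones. Equation~\eqref{eq:swap2} then determines all the $K$ of level $L$. At level $0$, the series $Y$ and $G_0$ determine each other by inversion.
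\end{proof}

\begin{example}
Write $y_i=Y(w_i)$. Level 1 of the recursion gives
\begin{gather*}
\Big(G_0(y_1,y_2)+\frac{\alpha}{(y_1-y_2)^2}\Big)Y'(w_1)Y'(w_2)=W_0(w_1,w_2)+\frac{\alpha}{(w_1-w_2)^2},\\
G_{1/2}(y)\,Y'(w)+W_{1/2}(w)=b\Big(\frac1w+\frac{Y''(w)}{2Y'(w)}\Big).
\end{gather*}
At $b=0$, the first formula is the relation for second order free cumulants~\cite{CMSS}. The second is the order studied in~\cite{CM} for $b=1$. With $A=W_{1/2}(w)-b/w$, level 2 includes
\begin{align*}
G_1(y)\,Y'+W_1(w)=\frac{d}{dw}\bigg[&\frac{W_0(w,w)+A^2}{2Y'}+\frac b2\Big(\frac A{Y'}\Big)'+b^2\Big(\frac{5Y''^2}{24Y'^3}-\frac{Y'''}{8Y'^2}\Big)\\
&-\frac{\alpha}{24}\Big(\frac{Y'''}{Y'^2}-\frac{Y''^2}{Y'^3}\Big)\bigg].
\end{align*}
For maps without internal faces, $Y=w+1/w$ and all other fully simple correlators vanish. The formulas give $m_{1/2}(4)=5b$ and $m_1(4)=1+b+3b^2$. These are the known contributions of positive genus to the fourth moment of the Gaussian $\beta$-ensemble.
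\end{example}

\begin{corollary}\label{cor:rational}
Suppose that $w$ and $y=Y(w)$ are rational functions of a parameter $\zeta$, with $w$ having a simple zero at $\zeta=0$. Then all the $G_g(y(\zeta_1),\dots,y(\zeta_n))$ are rational functions if and only if all the $W_g(w(\zeta_1),\dots,w(\zeta_n))$ are.
\end{corollary}

\begin{proof}
All the $W_g(I;J)$ and $K_g(x|I;J)$ are power series in the parameters $\zeta_i$. A power series that is a rational function is regular at the origin, so its restrictions to diagonals are rational. The remaining operations in~\eqref{eq:swap1} and~\eqref{eq:swap2} also preserve rationality. The result follows by induction on the level.
\end{proof}

For maps whose internal faces have bounded degree, Chidambaram, Do\l\k{e}ga and Osuga~\cite{CDO} prove that the ordinary correlators of $\tau$ are computed by refined topological recursion on a curve of genus zero. In particular, they are rational functions on that curve. By Corollary~\ref{cor:rational}, so are the correlators of $b$-weighted fully simple maps, for every genus and every number of boundary faces.

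\section{Generalisations}\label{sec:general}

\subsection{Stuffed maps}

In a stuffed map, the internal faces may have any topology. Following~\cite{BCDG}, we encode a stuffed hypermap by a hypermap, a partition of its internal faces into {\em cells}, and a label $\gamma$ on each cell that records its topological type. The underlying hypermap may now have components without roots.

Let $M$ be a connected hypermap without roots and with $e$ edges. Sum the weights of Definition~\ref{def:enum} over the distinct hypermaps obtained by choosing one root in $M$, giving the boundary face the weight $t_k$ if its degree is $k$. Define the weight of $M$ to be this sum divided by $\alpha e$. At $b=1$, the result is the monomial of $M$ divided by $|\mathrm{Aut}\,M|$. At $b=0$, it is the analogous sum over the inequivalent orientations of $M$. Weights multiply over components, with a factor $1/m!$ for a rootless component repeated $m$ times.

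Define $\Map^{\mathrm{st}}$ and $\FS^{\mathrm{st}}$ by summing over such hypermaps, over partitions of their internal faces into cells, and over labels. A cell with label $\gamma$ and face degrees $\nu$ contributes a new variable $t_{\gamma,\nu}$ in place of $\prod_it_{\nu_i}$.

\begin{theorem}\label{thm:stuffed}
For every $\lambda\vdash d$,
\[
\Map^{\mathrm{st}}(\lambda)=(1+b)^{\ell(\lambda)}z(\lambda)\sum_{\mu\vdash d}H_b^<(\lambda;\mu)\,\FS^{\mathrm{st}}(\mu).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(c) gives $\alpha\sum_kk\,t_k\partial_{t_k}\log\tau=\sum_kt_k\Map(k)$, and $\sum_kk\,t_k\partial_{t_k}$ counts edges. So the connected rootless hypermaps have total weight $\log\tau$, and allowing rootless components multiplies $\Map$ and $\FS$ by $\tau$. The stuffed series are the images of $\tau\,\Map$ and $\tau\,\FS$ under the linear map
\[
t_{k_1}\cdots t_{k_n}\longmapsto\sum_{\mathcal P}\prod_{B\in\mathcal P}\sum_\gamma t_{\gamma,(k_i)_{i\in B}},
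\]
where $\mathcal P$ runs over the set partitions of $\{1,\dots,n\}$. Since $H_b^<$ does not depend on $t$, the claim follows from Theorem~\ref{thm:main}(b).
\end{proof}

Take $b=0$ and $u_k=\h\,\delta_{k,2}$, let $\gamma$ be the genus of the cell, and rescale $t_{\gamma,\nu}$ by $\h^{2\gamma-2+\ell(\nu)}$. This recovers the theorem on stuffed maps in~\cite{BCDG}.

\subsection{Open problems}

Theorem~\ref{thm:main} controls the degrees of all faces of both colours, but only the number of vertices. A version of part (c) that also controls the vertex degrees would contain the $b$-conjecture of Goulden and Jackson~\cite{GJ}; see~\cite{Moz} for its current status. We do not prove such a version.

Theorem~\ref{thm:swap} is a recursion, whereas for $b=0$ there are closed formulas in terms of graphs~\cite{BDKS,BCGLS}. We have not found a closed formula for general $b$. Nor do we prove that $b$-weighted fully simple maps obey a refined topological recursion. This would require a definition of that recursion for coverings of degree greater than two, which is left open in~\cite{CDO}. The rational functions of Corollary~\ref{cor:rational} give a test for any proposed definition.

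\end{document}
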